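\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Ql}{{\mathbb Q}_{\ell}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\af}{{\mathbf A}_f}
\newcommand{\hX}{{\hat X}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Sh}{{}_KS(G,X)}
\newcommand{\cont}{{\rm cont}}
\newcommand{\pr}{{\rm pr}}

\title[Chern classes of flat automorphic bundles]
{Chern classes of flat automorphic bundles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

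\begin{document}

\begin{abstract}
We give a short proof of a theorem of Esnault and Harris: on a projective
Shimura variety, the bundles defined by representations of the group have
trivial Chern classes in continuous $\ell$-adic cohomology with rational
coefficients. The reason is that these classes are killed, in the Chow ring,
by a correspondence which is positive definite on harmonic forms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a smooth projective variety over a number field, and let $\cV$ be a
flat bundle on $Y$. The Chern classes $c_n(\cV)$, $n\ge 1$, are zero in
rational Betti cohomology by Chern--Weil theory. For $n\ge 2$, Beilinson's
conjectures \cite{Bei85} and Reznikov's theorem \cite{Rez95} together predict
that they are zero already in $CH^n(Y)_\QQ$. Between the Chow group and Betti
cohomology lies Jannsen's continuous cohomology $H^{2n}_\cont(Y,\Ql(n))$
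\cite{Jan88}. There, Esnault and Harris confirmed the prediction for
automorphic bundles \cite[Thm.~0.2]{EH17}. This note gives a simpler proof of
their theorem. (The notation is recalled in Section~\ref{review}.)

\begin{thm}\label{thm:main}
Let $\Sh$ be a projective Shimura variety and $V$ a representation of $G_\CC$.
Let $(Y,\cV)$ be a model of the pair $(\Sh,[V]_K)$ over a subfield $k$ of
$\CC$. Then, for every prime $\ell$ and every $n\ge 1$, the class $c_n(\cV)$
is zero in $H^{2n}_\cont(Y,\Ql(n))$.
\end{thm}

The statement in \cite{EH17} is the case of the canonical models over a number
field. The proof given there places the Chern classes in an eigenspace of the
unramified Hecke algebra. The geometric eigenspace is computed from
Matsushima's formula and the theory of spherical representations. It is then
identified, as a Galois module, with the cohomology of the compact dual, by
means of the Chow ring of the latter and of the rationality theory of
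automorphic bundles. Finally the three graded pieces of the Hochschild--Serre
filtration are treated in turn, the last one by a duality argument modelled on
one of Raskind \cite{Ras95}.

\medskip

Other methods are available for special Shimura data. For the Gau{\ss}--Manin
bundle on $\mathcal A_g$, vanishing holds in the Chow ring
\cite{vdG99,EV02}. For data of Hodge type, Wedhorn and Ziegler \cite{WZ} use
integral models and $G$-zips to obtain vanishing in the Chow ring of a good
reduction, and deduce an $\ell$-adic statement in characteristic $0$. Neither
method covers general $(G,X)$.

\medskip

Our proof consists in writing down one self-correspondence of the complex
variety $\Sh$. On each connected component it is
\[
U=\sum_{g\in\Sigma}(p_{g*}-q_{g*})(p_g^*-q_g^*)+\sum_i a_i\times b_i .
\]
Here $p_g,q_g$ are the two projections of a Hecke correspondence, $\Sigma$ is
a finite set, and $(a_i)$, $(b_i)$ are algebraic cycles giving dual bases of
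the space of invariant forms. Every term of $U$ kills $c_n([V]_K)$ in the Chow
group. On harmonic forms, $U$ is positive definite. So $U$ is invertible on
geometric cohomology, hence on continuous cohomology, and the theorem follows.

No automorphic representations appear, and no Galois module or Galois
cohomology group has to be computed. Nor do we need the degeneration of the
Hochschild--Serre spectral sequence, or the rationality properties of
canonical models. Besides the formalism of cycle classes, the ingredients are
Hodge's theorem, real approximation, Chern--Weil theory, and the cohomology of
the classifying space of a compact Lie group.

\medskip

The idea of combining the Hecke invariance of the Chern classes with the
algebraicity of the invariant cohomology is that of Esnault and Harris, and the
term $\sum a_i\times b_i$ takes the place of their duality argument. Our two
lemmas on differential forms are classical, and we include their proofs.
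Lemma~\ref{lem:inv} joins an argument of Borel \cite{Bor53} to the comparison
of curvatures behind Hirzebruch's proportionality principle \cite{Hir58}. The
density argument of Lemma~\ref{lem:hecke} is familiar from the study of
Hecke translates of cohomology classes, see for instance \cite{Ven01}. The
principle behind Proposition~\ref{prop:cont}, that correspondences are
controlled by their action on geometric cohomology, belongs to the
Bloch--Beilinson formalism \cite{Jan94}. What we add is the correspondence $U$,
and the observation that its positivity is enough.

\subsection*{Conventions}
Chow groups have rational coefficients. If $Y$ is smooth and projective of pure
dimension $d$, a {\it correspondence} on $Y$ is an element $U$ of
$CH^d(Y\times Y)_\QQ$. It acts on Chow groups and on cohomology by
$U_*x=\pr_{2*}(\pr_1^*x\cdot U)$. We write $\deg$ for the degree of the
zero-dimensional part of a cycle, and we omit Tate twists in Betti cohomology.
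On complex projective varieties, holomorphic bundles, maps and finite coverings
are regarded as algebraic, by GAGA.

\section{Automorphic bundles and correspondences}

In this section all varieties are over $\CC$.

\subsection{Review of flat automorphic bundles}\label{review}

Let $(G,X)$ be a Shimura datum. As in \cite{EH17}, the connected center of $G$
is assumed to have the same split rank over $\QQ$ and over $\RR$. Let
$K\subset G(\af)$ be a neat open compact subgroup. (Neatness costs nothing: the
variety at any level is the quotient of one at neat level by a finite group,
and pull-back along such a quotient map is injective on $\Ql$-cohomology.) A
finite-dimensional representation $V$ of $G_\CC$ defines the flat bundle
\[
[V]_K=G(\QQ)\backslash \big(X\times V\times G(\af)/K\big)
\]
on $\Sh=G(\QQ)\backslash (X\times G(\af)/K)$. We assume that $\Sh$ is
projective, of dimension $d$.

Fix a connected component $X^+$ of $X$, with stabilizer $G(\QQ)_+$ in $G(\QQ)$.
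It is a hermitian symmetric domain. We write $X^+=\cG/L$, where $\cG$ is the
identity component of its group of holomorphic automorphisms and $L$ is compact
and connected, and we fix a $\cG$-invariant metric. We use the following two
facts, for which see \cite[Section~5]{Mil05}.
\begin{itemize}
\item[1)] Every connected component of $\Sh$ has the form
$S=\Gamma\backslash X^+$, where $\Gamma\subset G(\QQ)_+$ is an arithmetic
subgroup acting freely. The restriction of $[V]_K$ to $S$ is then
$[V]=\Gamma\backslash(X^+\times V)$.
\item[2)] The group $G(\QQ)_+$ acts on $X^+$ through a dense subgroup of $\cG$.
This is real approximation: $G(\QQ)$ is dense in $G(\RR)$, and the identity
component of $G(\RR)$ maps onto $\cG$.
\end{itemize}

Fix such a component $S$. By Hodge's theorem we identify $H^*(S,\CC)$ with the
finite-dimensional space $\cH$ of complex harmonic forms on $S$. It carries
the hermitian inner product $(\alpha,\beta)=\int_S\alpha\wedge *\bar\beta$.

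\subsection{Invariant forms}

Let $R$ be the space of complex differential forms on $S$ whose lift to $X^+$
is $\cG$-invariant. It is stable under $\omega\mapsto *\bar\omega$.

\begin{lem}\label{lem:inv}
The space $R$ is contained in $\cH$, and is spanned by classes of algebraic
cycles.
\end{lem}

\begin{proof}
Let ${\rm Lie}(\cG)_\CC=\fl\oplus\fp$ be the complexified Cartan decomposition.
Let $\cG_c\supset L$ be the compact form of $\cG$, so that $\hX=\cG_c/L$ is the
compact dual. Evaluation at the base point identifies both $R$ and the space of
$\cG_c$-invariant forms on $\hX$ with $A=(\bigwedge\fp^*)^L$. The geodesic
symmetry lies in $L$ and acts on $\fp$ by $-1$, so $A$ is zero in odd degrees.
Hence invariant forms are closed, on $S$ and on $\hX$. As $R$ is stable under
$*$, this gives $R\subset\cH$. Since invariant forms compute the cohomology of
$\hX$, by averaging over $\cG_c$, it also gives $A=H^*(\hX,\CC)$.

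Recall from \cite{Bor53} that for a compact connected Lie group $M$, the ring
$H^*(BM,\CC)$ consists of the Weyl group invariants in the symmetric algebra on
the characters $\chi$ of a maximal torus, placed in degree $2$. It is thus zero
in odd degrees. It is spanned by the sums $\sum_w (w\chi)^m/m!$ over the Weyl
group, and these are the Chern character components $ch_m$ of the virtual
representations $\sum_w e^{w\chi}$ of $M$. Now consider the fibration
\[
\hX\longrightarrow BL\longrightarrow B\cG_c .
\]
The base is simply connected, and neither base nor fiber has odd cohomology.
So the Serre spectral sequence has no non-zero differentials, and
$H^*(BL,\CC)\to H^*(\hX,\CC)$ is onto. Therefore $A$ is spanned by the classes
$ch_m(\cG_c\times_LW)$, where $W$ runs through the representations of $L$.

On each of the $L$-bundles $\cG_c\to\hX$ and $\cG\to X^+$, the $\fl$-component
of the Maurer--Cartan form is an invariant connection. In both cases its
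curvature at the base point is $(x,y)\mapsto-[x,y]$, for $x,y\in\fp$. So the
Chern character forms of $\cG_c\times_LW$ and of $\cG\times_LW$ are the same
elements of $A$. It follows that $R$ is spanned by the classes $ch_m$ of the
bundles $\Gamma\backslash(\cG\times_LW)$. These bundles are holomorphic, since
$\cG\times_LW$ is the restriction of a homogeneous holomorphic bundle along the
Borel embedding $X^+\subset\hX$. They are therefore algebraic.
\end{proof}

\subsection{Hecke correspondences}

For $g\in G(\QQ)_+$, the group $\Gamma_g=\Gamma\cap g^{-1}\Gamma g$ has finite
index in $\Gamma$ and in $g^{-1}\Gamma g$. Put $S_g=\Gamma_g\backslash X^+$.
The maps $x\mapsto x$ and $x\mapsto gx$ of $X^+$ induce finite \'etale
coverings
\[
p_g,\ q_g: S_g\longrightarrow S,
\]
which are local isometries. The map $(x,v)\mapsto(gx,gv)$ of $X^+\times V$
induces an isomorphism
\begin{equation}\label{eq:pq}
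p_g^*[V]\simeq q_g^*[V].
\end{equation}

\begin{lem}\label{lem:hecke}
There is a finite set $\Sigma\subset G(\QQ)_+$ such that every $\omega\in\cH$
with $p_g^*\omega=q_g^*\omega$ for all $g\in\Sigma$ lies in $R$.
\end{lem}

\begin{proof}
The equation $p_g^*\omega=q_g^*\omega$ says that the lift of $\omega$ to $X^+$
is fixed by $g$. If it holds for all $g\in G(\QQ)_+$, the lift is fixed by
$\cG$, by density. As $\cH$ is finite-dimensional, finitely many of these
linear conditions imply all the others.
\end{proof}

\begin{prop}\label{prop:U}
There is a correspondence $U$ on $\Sh$ such that
\begin{itemize}
\item[1)] $U_*$ is bijective on $H^*(\Sh,\QQ)$;
\item[2)] $U_*c_n([V]_K)=0$ in $CH^n(\Sh)_\QQ$, for all $V$ and all $n\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
It is enough to construct $U$ on each component $S$ and to take the sum.

By Lemma~\ref{lem:inv}, there are cycles $a_1,\dots,a_r$ on $S$, each of pure
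codimension, whose classes form a basis of $R$. The intersection pairing is
non-degenerate on $R$, because $\int_S\omega\wedge*\bar\omega>0$ for
$\omega\neq0$. So the rational matrix $(\deg(a_i\cdot a_j))$ is invertible, and
the dual basis of $R$ is given by $\QQ$-linear combinations $b_1,\dots,b_r$ of
the $a_i$, with ${\rm codim}\,a_i+{\rm codim}\,b_i=d$. The correspondence
$P=\sum_i a_i\times b_i$ acts on $\cH$ by
\[
P_*\omega=\sum_i\Big(\int_S\omega\wedge a_i\Big)\,b_i .
\]
This is the identity on $R$. It is zero on the orthogonal complement of $R$,
since $R$ is stable under $\omega\mapsto*\bar\omega$. Thus $P_*$ is the
orthogonal projection onto $R$.

For $g\in G(\QQ)_+$, the correspondence
\[
D_g=\big((p_g,p_g)_*-(p_g,q_g)_*-(q_g,p_g)_*+(q_g,q_g)_*\big)[S_g]
\]
acts as $(p_{g*}-q_{g*})(p_g^*-q_g^*)$. With $\Sigma$ as in
Lemma~\ref{lem:hecke}, we set
\[
U=\sum_{g\in\Sigma}D_g+P .
\]

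We prove 1). On forms, $p_{g*}$ and $q_{g*}$ are summation over the fibers. As
$p_g$ and $q_g$ are locally isometric coverings, their pull-backs and
push-forwards preserve harmonic forms and are adjoint to each other. Hence, for
$\omega\in\cH$,
\[
(U_*\omega,\omega)=\sum_{g\in\Sigma}\|p_g^*\omega-q_g^*\omega\|^2
+\|P_*\omega\|^2 .
\]
If $U_*\omega=0$, all terms on the right vanish. Then $\omega\in R$ by
Lemma~\ref{lem:hecke}, and so $\omega=P_*\omega=0$. Thus $U_*$ is injective,
hence bijective.

We prove 2). Let $c=c_n([V])\in CH^n(S)_\QQ$. By \eqref{eq:pq} we have
$p_g^*c=q_g^*c$, so $D_{g*}c=0$. Since $[V]$ is flat, the class of $c$ in
$H^{2n}(S,\CC)$ is zero, so $P_*c=\sum_i\deg(c\cdot a_i)\,b_i=0$.
\end{proof}

\section{Vanishing in continuous $\ell$-adic cohomology}

Let $k$ be a subfield of $\CC$, with algebraic closure $\bar k\subset\CC$, and
let $f:Y\to{\rm Spec}\,k$ be smooth and projective of pure dimension $d$. We
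use the following formal properties of continuous cohomology
(\cite[Section~3]{Jan88}; see also \cite[Section~7.2]{CD16}).
\begin{itemize}
\item[(a)] There is a cycle map
$c_\ell:CH^n(Y)_\QQ\to H^{2n}_\cont(Y,\Ql(n))$. It respects Chern classes,
products, pull-backs and push-forwards.
\item[(b)] The groups $H^*_\cont(Y,\Ql(n))$ are the continuous hypercohomology
groups of ${\rm Spec}\,k$ with values in the complex $Rf_*\Ql(n)$. The
cohomology objects of this complex are the Galois modules
$H^t(Y_{\bar k},\Ql(n))$.
\end{itemize}

\begin{prop}\label{prop:cont}
Let $z\in CH^n(Y)_\QQ$. Suppose that some correspondence $U$ on $Y_\CC$ acts
bijectively on $H^*(Y(\CC),\QQ)$ and satisfies $U_*z_\CC=0$ in
$CH^n(Y_\CC)_\QQ$. Then $c_\ell(z)=0$.
\end{prop}

\begin{proof}
Assume first that $U$ and the relation $U_*z=0$ are defined over $k$. Write $h$
for the structure map of $Y\times Y$. The action of $U$ on continuous
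cohomology and on geometric cohomology is induced by the composite
\[
Rf_*\Ql(n)\xrightarrow{\pr_1^*}Rh_*\Ql(n)
\xrightarrow{\cup\,c_\ell(U)}Rh_*\Ql(n+d)[2d]
\xrightarrow{\pr_{2*}}Rf_*\Ql(n).
\]
By the hypothesis and the comparison of \'etale with Betti cohomology, this
composite is a quasi-isomorphism. By (b), $U_*$ is then bijective on
$H^{2n}_\cont(Y,\Ql(n))$. By (a), $U_*c_\ell(z)=c_\ell(U_*z)=0$. Hence
$c_\ell(z)=0$.

We reduce to this case by specialization. The cycle $U$ and the relation
$U_*z_\CC=0$ are defined over a finitely generated extension $F\subset\CC$ of
$\bar k$. Spreading out, we find a smooth connected $\bar k$-variety $B$ with
function field $F$, and a class
$\cU\in CH^d(Y_{\bar k}\times Y_{\bar k}\times B)_\QQ$ with generic fiber $U$,
such that $\pr_{23*}(\pr_1^*z\cdot\cU)=0$. Restricting to a point
$b\in B(\bar k)$ gives $(\cU_b)_*z_{\bar k}=0$ \cite[Section~10.1]{Ful98}. The
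connected space $B(\CC)$ contains both $b$ and the point defined by
$F\subset\CC$, so $\cU_b$ and $U$ have the same Betti class. We may therefore
replace $U$ by $\cU_b$. The correspondence and the relation are now defined
over a finite extension $k'$ of $k$, so $c_\ell(z)$ pulls back to zero on
$Y_{k'}$. Pushing forward to $Y$ gives $[k':k]\,c_\ell(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:cont} to $z=c_n(\cV)$ and to the correspondence of
Proposition~\ref{prop:U}.
\end{proof}

\begin{rmk}[Integral models]
For a number field $k$, the introduction of \cite{EH17} also considers the
groups $H^{2n}(\mathcal Y,\Ql(n))$, where $f:\mathcal Y\to T$ is a smooth
projective model over a dense open subset $T$ of
${\rm Spec}\,\mathcal O_k[1/\ell]$. The Chern classes vanish there too, for $T$
small enough. Indeed, pass to $k'$ as above, and shrink $T$ until $\cV$, $U$
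and the relation $U_*z=0$ extend. The sheaves $R^tf_*\Ql$ are lisse, so $U$ is
again an automorphism of $Rf_*\Ql(n)$.
\end{rmk}

\begin{rmk}[Deligne cohomology]
The correspondence $U$ acts by automorphisms on the Hodge structures
$H^t(\Sh,\QQ)$. By the five lemma it acts bijectively on
$H^{2n}_{\mathcal D}(\Sh,\QQ(n))$. So $c_n([V]_K)$ is zero in this group for
$n\ge1$, which recovers the projective case of the theorem of
\cite[Section~2]{EH17}.
\end{rmk}

\begin{rmk}[Chow groups]
Esnault and Harris conjecture that $c=c_n([V]_K)$ is zero in $CH^n(\Sh)_\QQ$
for $n\ge 1$. We do not prove this. However, let $\varphi$ be the
characteristic polynomial of $U_*$ on $H^*(\Sh,\QQ)$. By
Proposition~\ref{prop:U}, the correspondence $N=\varphi(U)/\varphi(0)$ is
homologically trivial and satisfies $N_*c=c$. The conjecture therefore holds
whenever $N$ is nilpotent, for instance when the Chow motive of $\Sh$ is
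finite-dimensional in the sense of Kimura \cite{Kim05}.
\end{rmk}

\begin{thebibliography}{vdG99}

\bibitem[Bei85]{Bei85} A. Beilinson, {\it Higher regulators and values of
$L$-functions}, J. Soviet Math. {\bf 30} (1985), 2036--2070.

\bibitem[Bor53]{Bor53} A. Borel, {\it Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of
Math. {\bf 57} (1953), 115--207.

\bibitem[CD16]{CD16} D.-C. Cisinski, F. D\'eglise, {\it \'Etale motives},
Compos. Math. {\bf 152} (2016), 556--666.

\bibitem[EH17]{EH17} H. Esnault, M. Harris, {\it Chern classes of automorphic
vector bundles}, Pure Appl. Math. Q. {\bf 13} (2017), 193--213;
arXiv:1701.09073.

\bibitem[EV02]{EV02} H. Esnault, E. Viehweg, {\it Chern classes of Gauss--Manin
bundles of weight $1$ vanish}, $K$-Theory {\bf 26} (2002), 287--305.

\bibitem[Ful98]{Ful98} W. Fulton, {\it Intersection theory}, second edition,
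Springer, 1998.

\bibitem[vdG99]{vdG99} G. van der Geer, {\it Cycles on the moduli space of
abelian varieties}, in: Moduli of curves and abelian varieties, Aspects Math.
{\bf E33}, Vieweg, 1999, 65--89.

\bibitem[Hir58]{Hir58} F. Hirzebruch, {\it Automorphe Formen und der Satz von
Riemann--Roch}, in: Symposium internacional de topolog\'{\i}a algebraica,
Mexico City, 1958, 129--144.

\bibitem[Jan88]{Jan88} U. Jannsen, {\it Continuous \'etale cohomology}, Math.
Ann. {\bf 280} (1988), 207--245.

\bibitem[Jan94]{Jan94} U. Jannsen, {\it Motivic sheaves and filtrations on Chow
groups}, in: Motives, Proc. Sympos. Pure Math. {\bf 55}, Part 1, Amer. Math.
Soc., 1994, 245--302.

\bibitem[Kim05]{Kim05} S.-I. Kimura, {\it Chow groups are finite dimensional,
in some sense}, Math. Ann. {\bf 331} (2005), 173--201.

\bibitem[Mil05]{Mil05} J. S. Milne, {\it Introduction to Shimura varieties},
in: Harmonic analysis, the trace formula, and Shimura varieties, Clay Math.
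Proc. {\bf 4}, Amer. Math. Soc., 2005, 265--378.

\bibitem[Ras95]{Ras95} W. Raskind, {\it Higher $\ell$-adic Abel--Jacobi
mappings and filtrations on Chow groups}, Duke Math. J. {\bf 78} (1995),
33--57.

\bibitem[Rez95]{Rez95} A. Reznikov, {\it All regulators of flat bundles are
torsion}, Ann. of Math. {\bf 141} (1995), 373--386.

\bibitem[Ven01]{Ven01} T. N. Venkataramana, {\it Cohomology of compact locally
symmetric spaces}, Compositio Math. {\bf 125} (2001), 221--253.

\bibitem[WZ18]{WZ} T. Wedhorn, P. Ziegler, {\it Tautological rings of Shimura
varieties and cycle classes of Ekedahl--Oort strata}, arXiv:1811.04843.

\end{thebibliography}

\end{document}
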